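# Inversion of Electron and Phonon Temperatures in Semiconductors after a Thermal Pulse

Claude

*Autonomous unpublished manuscript*

## Abstract

The relaxation of electron and phonon temperatures after a laser pulse is analyzed with all spatial harmonics retained. It is proved that, in a sample of any length, the two temperatures cross exactly once at every depth, and that the electrons then remain colder than the lattice. For a rectangular pulse the inverted region is bounded by a single front, which moves monotonically from the illuminated face to the thermostat. Bounds on the surface inversion time are obtained uniformly in the sample length. In the nondegenerate limit, thin and thick samples are separated by the sharp condition $k_el\tanh k_el=2$, where $l$ is the sample length and $k_e^{-1}$ is the electron cooling length. The single crossing is also proved at the centre of a finite laser spot on a symmetric convex sample.

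## I. Introduction

Electron and phonon temperatures are measured by different methods, and their difference fixes the direction of the energy exchange. To interpret a pulse experiment, one therefore needs to know which subsystem is hotter at a given place and time.

Gurevich *et al.* [1], extending Ref. [2], solved the linear two-temperature model for a slab heated by a rectangular pulse. They found a fast relaxation time $\tau_{e0}$ and a slow one $\tau_{p0}$, and interpreted the solution through its lowest harmonic and numerical examples. In their account the lattice ends up heating the electrons in thin layers. In thick samples it either cools them or has the same temperature.

Katow and Ishikawa [3] later gave the exact eigenmodes of linear multi-temperature models in insulated samples, including the electron–lattice amplitude ratio of each mode. The same equations describe media with double diffusivity, for which solutions with Bessel kernels are known [4,5].

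These solutions give the sign of $T_e-T_p$ within one mode, and hence at very long times. To our knowledge, the number and order of the sign changes of the full solution have not been determined. The difficulty is that many harmonics of both signs contribute, and $T_e-T_p$ does not obey a scalar diffusion equation.

The purpose of this paper is to determine that sign at all depths and times, and to find when and how strongly it reverses. The results correct the picture of thick samples in Ref. [1], as well as its simplified expression for the slow stage. We use the known Bessel representation and elementary sign-change arguments of the kind developed in Ref. [6]. The new steps are Lemmas 1–3 of the Appendix.

## II. Main Equations and General Results

Consider a slab $0<x<l$, initially at temperature $T_0$. The increments $u=T_e-T_0$ and $v=T_p-T_0$ satisfy

$$
u_t=\alpha_eu_{xx}-a(u-v),\qquad v_t=\alpha_pv_{xx}+b(u-v),\tag{1}
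$$

$$
-\kappa_eu_x(0,t)=Q_eg(t),\qquad-\kappa_pv_x(0,t)=Q_pg(t),\qquad u(l,t)=v(l,t)=0.\tag{2}
$$

Here $\alpha_{e,p}$ are the thermal diffusivities, $\kappa_{e,p}$ the thermal conductivities, and $k_{e,p}^{-1}$ the cooling lengths. The exchange rates are $a=\alpha_ek_e^2=1/\tau_\varepsilon$ and $b=\alpha_pk_p^2$. Their ratio is $a/b=C_p/C_e$, where $C_{e,p}=\kappa_{e,p}/\alpha_{e,p}$ are the heat capacities. We write

$$
\nu=a+b,\qquad\Delta=\alpha_e-\alpha_p,\qquad\lambda_n=\frac{\pi^2(2n+1)^2}{4l^2},\qquad A_{e,p}=\frac{Q_{e,p}}{\kappa_{e,p}}.
$$

The characteristic times of Ref. [1] are $\tau_{e0}=(a+\alpha_e\lambda_0)^{-1}$ and $\tau_{p0}=(\alpha_p\lambda_0)^{-1}$.

Throughout, we assume

$$
\alpha_e>\alpha_p>0,\qquad A_e\ge A_p\ge0,\qquad A_e>0.\tag{3}
$$

This covers the whole regime of Ref. [1], where $\alpha_e\gg\alpha_p$, $\kappa_e\ll\kappa_p$ and $Q_e\ge Q_p$. It also covers metals in which only the electrons absorb the light.

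The pulse is either instantaneous, with $g=\delta(t)$ and duration $\tau=0$, or it is positive and log-concave on $(0,\tau)$ and zero elsewhere. Rectangular, triangular and truncated Gaussian pulses are examples. At $x=l$, where both increments vanish, we compare the limits of $u/(l-x)$ and $v/(l-x)$.

**Theorem 1 (single inversion).** *For every $l$ and every $x\in[0,l]$ there is a finite time $t_*(x)>0$ such that*

$$
T_e>T_p\quad\text{for }0<t<t_*(x),\qquad T_e<T_p\quad\text{for }t>t_*(x).
$$

**Theorem 2 (inversion front).** *Let the pulse be instantaneous, or rectangular of any duration. Then $t_*(x)$ exceeds $\tau$, and it is continuous and strictly increasing in $x$. At fixed $x$ it is strictly increasing in $l$.*

Thus, between the times $t_*(0)$ and $t_*(l)$, the inverted region is an interval $0\le x<X(t)$. Its boundary $X(t)$ advances continuously from $0$ to $l$.

**Theorem 3 (time and magnitude of the inversion).**

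*(a) Let $y_0$ be the positive root of $(e^y-1-y)/y=2\alpha_e\nu/(b\Delta)$. Then, for every sample length,*

$$
t_*(0)<\tau+y_0/\nu.\tag{4}
$$

*Put $\Gamma=\nu+\lambda_0\Delta$ and $L=\ln(\Gamma/b)$. If $\alpha_e\ge2\alpha_p$, $L\ge5$ and $Q_p=0$, then*

$$
\frac{L-\ln L-1}{\Gamma}<t_*(0)<\tau+\frac{L+\ln L+5}{\Gamma}.\tag{5}
$$

*The upper bound also holds for $Q_p>0$.*

*(b) Let the pulse be instantaneous and $Q_p=0$. Fix $a$, $\alpha_e$ and $l$. Let $b\to0$ and $\alpha_p\to0$, with $t$ varying so that $(a/b)e^{-at}\to0$, $bt\to0$ and $\alpha_pk_e^2t\to0$. Then*

$$
\frac{T_e-T_0}{T_p-T_0}\to P(x)=\frac12\Big[1+k_el\tanh k_el-k_e(l-x)\coth k_e(l-x)\Big].\tag{6}
$$

*(c) Fix the material, the pulse and $\eta\in(0,1]$. As $l\to\infty$,*

$$
\frac{t_*(\eta l)}{l^2}\to\frac{m(\eta)}{\bar\alpha},\qquad\bar\alpha=\frac{\kappa_e+\kappa_p}{C_e+C_p}.\tag{7}
$$

*Here $m(\eta)$ is the unique time at which the one-temperature response (A1) of a slab of unit length has its maximum at depth $\eta$.*

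The single inversion persists when the laser spot and the absorption depth are finite. Let $\Omega\subset\mathbb R^3$ be an open convex set, invariant under $\mathbf r\to-\mathbf r$ and under $x\to-x$. Take $\Omega\cap\{x>0\}$ as the sample, with the face $x=0$ insulated and the remaining surface held at $T_0$. In Eq. (1), replace $\partial_x^2$ by $\nabla^2$, and supply heat to the two subsystems at the rates $Q_{e,p}\,g(t)\varphi(\mathbf r)$ per unit volume.

**Theorem 4 (finite spot).** *Let $\varphi$ be integrable, log-concave and positive near the origin, with the same two symmetries. Then the conclusion of Theorem 1 holds at $\mathbf r=0$.*

This includes a centred Gaussian or flat-top beam, absorbed exponentially in a plate, cylinder, rectangular block or hemisphere. All proofs are given in the Appendix.

## III. Physical Interpretation of the Inversion

A portion of heat that has spent a time $s$ in the electron gas and a time $r$ in the lattice has spread by an amount measured by $\theta=\alpha_es+\alpha_pr$. By Lemma 1, the heat currently held by the electrons has larger values of $\theta$ than the heat held by the phonons. Once the initial energy imbalance has decayed, the electron profile is therefore the broader one. It lies below the phonon profile near the source and above it farther away.

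***Thin Layers*** *($k_el\tanh k_el<2$, that is, $k_el<2.06\ldots$).*

The function $P(x)$ increases with $x$ up to $P(l)=\frac12k_el\tanh k_el<1$. Hence, in the limit of Theorem 3(b), the front crosses the entire sample during the fast stage, before the phonons have had time to diffuse.

***Thick Samples*** *($k_el\tanh k_el>2$).*

Now the fast stage leaves the front at the interior point where $P(x)=1$. For $k_el\gg1$ this point lies one cooling length from the illuminated face.

The later motion in a long sample is given by Eq. (7). Equation (A14) shows that $m(\eta)\approx\eta^2/2$ for small $\eta$ and that $m(1)\approx1/6$. The front therefore moves as $X\approx\sqrt{2\bar\alpha t}$ while it is far from the thermostat, and arrives there at $t\approx l^2/(6\bar\alpha)$. When $\bar\alpha\approx\alpha_p$, this time is about $0.41\,\tau_{p0}$.

In both cases the inversion at the surface is strong, because

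$$
P(0)=\frac12\left(1-\frac{2k_el}{\sinh2k_el}\right)<\frac12.\tag{8}
$$

In the time window of Theorem 3(b), the surface electron increment is less than half the lattice increment, however thick the sample is. The lowest harmonic alone cannot reproduce this result.

## IV. Discussion of the Estimates

Reference [1] uses $\alpha_e/\alpha_p=10^4$ and $\kappa_e/\kappa_p=10^{-3}$. These values give $a/b=10^7$ and $y_0<20$. By Eq. (4), the surface of a sample of any length is inverted within $20\tau_\varepsilon$ after the end of the pulse. For $k_el=10$ and $Q_p=0$, Eq. (5) adds the lower bound $t_*(0)>12\tau_\varepsilon$. For comparison, $\tau_{p0}\approx4\times10^5\tau_\varepsilon$ in this sample.

In a nondegenerate semiconductor $\Gamma\approx1/\tau_{e0}$. For a short pulse absorbed by the electrons, Eq. (5) thus identifies a third characteristic time, $\tau_{e0}\ln[1/(b\tau_{e0})]$, which applies to thin and thick samples alike.

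As $t\to\infty$, the ratio $u/v$ tends to the value $1-\mu_1/b$ of the slowest mode, where $\mu_1$ is defined after Eq. (A20). In the nondegenerate case this is approximately $k_e^2l^2/(k_e^2l^2+\pi^2/4)$. However, the slow terms in Eqs. (4a) and (4b) of Ref. [1] are identical when $Q_p=0$. That simplification loses the inversion, and it should not be used for the slow part of $T_e-T_p$.

Some restrictions of the kind we have made are necessary. If $\alpha_e=\alpha_p$, the difference $T_e-T_p$ never changes sign. If a second instantaneous pulse arrives after $t_*(0)$, the surface difference changes sign at least three times. Our results concern the linear model with the same type of boundary condition for both subsystems. The monotonicity of the front is asserted only for the pulses of Theorem 2.

## V. Conclusions

After a single pulse, the energy exchange between electrons and phonons reverses exactly once at each depth of a slab, for any thickness and any coupling strength. After a rectangular pulse, the reversal starts at the illuminated face and spreads as one front.

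In a nondegenerate semiconductor excited by a short pulse, the front appears after a time of order $\tau_{e0}$ times a logarithm. It crosses a thin layer during the fast stage, whereas it needs a time of order $\tau_{p0}$ to cross a long sample. The distinction between thin and thick samples thus lies in how quickly the inversion is completed.

## Appendix

### Representation of the solution

Put $u_0=\alpha_eA_e$ and $v_0=\alpha_pA_p$. By Eq. (3), $u_0>v_0\ge0$. The one-temperature response of the slab is

$$
H(x,\theta)=\frac2l\sum_{n\ge0}\cos(\sqrt{\lambda_n}\,x)\,e^{-\lambda_n\theta}.\tag{A1}
$$

At $x=l$ we replace $H$ by the limit of $H/(l-x)$. We usually omit $x$ and write $H'=\partial_\theta H$.

Let $\Phi(z)=\sum_{n\ge0}z^n/(n!)^2=I_0(2\sqrt z)$. For $z\ge0$ one has $\Phi'\le\Phi\le\min(e^z,e^{2\sqrt z})$. By the product formulas for $I_0$ and $I_1$, both $\Phi$ and $\Phi'$ have the form $\prod_j(1+z/z_j)$ with $z_j>0$. Therefore

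$$
\frac{\Phi'}{\Phi},\ \frac{\Phi''}{\Phi'}\ \text{ strictly decrease},\qquad\frac{z\Phi'}{\Phi},\ \frac{z\Phi''}{\Phi'}\ \text{ strictly increase}.\tag{A2}
$$

For $s,r\ge0$ define $E=e^{-as-br}$, $F=\Phi(absr)$, and

$$
U=E(u_0F_r+av_0F),\qquad V=E(bu_0F+v_0F_s).
$$

Since $F_{sr}=abF$, we have $U_s=-a(U-V)$ and $V_r=b(U-V)$. Also, $U(0,r)=av_0e^{-br}$ and $V(s,0)=bu_0e^{-as}$.

At a fixed time $t$, put $r=t-s$ and $\theta=\alpha_es+\alpha_pr$. On $0\le s\le t$ introduce the measures

$$
\mathcal U=U\,ds+u_0e^{-at}\delta_{s=t},\qquad\mathcal V=V\,ds+v_0e^{-bt}\delta_{s=0},\qquad\mathcal K=\mathcal U-\mathcal V.
$$

For any $C^1$ function $H(\theta)$, set $u=\int H\,d\mathcal U$ and $v=\int H\,d\mathcal V$. Differentiating in $t$, at fixed $r$ in the first integral and at fixed $s$ in the second, gives

$$
u_t=\alpha_e\int H'd\mathcal U-a(u-v),\qquad v_t=\alpha_p\int H'd\mathcal V+b(u-v).\tag{A3}
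$$

If $H'=\nabla^2H$, these are the two-temperature equations. The boundary conditions are those of $H$, and the initial data are $(u_0,v_0)H|_{\theta=0}$. We have thus recovered the known solution for an instantaneous pulse [4,5].

Write $D_0(t)=\int H\,d\mathcal K$. For a finite pulse, the difference $D=T_e-T_p$ is

$$
D(t)=\int_0^tg(t-t')D_0(t')\,dt'.\tag{A4}
$$

### Monotonicity of the kernels

**Lemma 1.** *(i) For $s,r>0$, the ratio $\rho=U/V$ strictly increases with $s$ and strictly decreases with $r$.*

*(ii) There is a function $W(s,r)$, positive for $s,r>0$, such that $U/W$ increases with $s$ along each line $s+r=t$, and*

$$
D_0(t)=(u_0-v_0)e^{-\nu t}H(\alpha_et)+\Delta\int_0^tWH'(\theta)\,ds.\tag{A5}
$$

*(iii) With $y=\nu t$, this function satisfies*

$$
W\le(u_0bs+v_0)\,e^{-(\sqrt{as}-\sqrt{br})^2},\qquad\int_0^tW\,ds\ge(u_0-v_0)\frac b{\nu^2}e^{-y}(e^y-1-y).\tag{A6}
$$

*Proof.* (i) Put $z=absr$ and

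$$
f=\frac{F_r}{aF}=bs\frac{\Phi'}{\Phi}=\frac1{ar}\frac{z\Phi'}{\Phi},\qquad\tilde f=\frac{F_s}{bF}.
$$

By (A2), $f$ strictly increases with $s$ and strictly decreases with $r$. The function $\tilde f$ behaves in the opposite way. The claim follows from

$$
U=aEF(u_0f+v_0),\qquad V=bEF(u_0+v_0\tilde f).\tag{A7}
$$

(ii) Let

$$
Y=e^{bs}\Big[1+\int_0^re^{ar'}F_r(s,r')\,dr'\Big].
$$

Then $Y_r=e^{bs+ar}F_r$ and, since $F_{sr}=abF$, also $Y_s=be^{bs+ar}F$. Define

$$
R=e^{-\nu(s+r)}(Y-1),\qquad W=(u_0-v_0)R+v_0EF.
$$

It follows that

$$
(\partial_r-\partial_s)W=U-V,\qquad W(0,t)=v_0e^{-bt},\qquad W(t,0)=u_0e^{-at}-(u_0-v_0)e^{-\nu t}.
$$

Integration by parts now gives (A5).

Write $R=EFfq$, where

$$
q=\frac{\omega(bs)+a\int_0^re^{ar'}\Phi'(absr')\,dr'}{e^{ar}\Phi'(absr)},\qquad\omega(B)=\frac{1-e^{-B}}B.
$$

The function $\omega$ decreases and $\Phi'$ increases. By (A2), the ratio $\Phi'(absr')/\Phi'(absr)$ decreases with $s$ when $r'<r$. Hence $q$ decreases with $s$, and $0<q\le q(0,r)=1$.

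Next, $q_r=a-\ell q$, where $\ell=a+abs\,\Phi''/\Phi'$ decreases with $r$. Therefore $q_{rr}+\ell q_r=-\ell_rq\ge0$. At $r=0$, with $B=bs$,

$$
q_r=a\,[1-\omega(B)(1+B/2)]\ge0,
$$

because this inequality is equivalent to $\tanh(B/2)\le B/2$. An integrating factor then gives $q_r\ge0$ for all $r$.

Finally,

$$
\frac UW=\frac{a(u_0f+v_0)}{(u_0-v_0)qf+v_0}.
$$

This expression decreases with $q$. Since $q\le1$, it is nondecreasing in $f$. As $s$ grows along $s+r=t$, $f$ increases and $q$ decreases, which proves (ii).

(iii) The first bound follows from $fq\le bs$ and $\Phi(z)\le e^{2\sqrt z}$.

For the second, let $I(t)=\int_0^tR\,ds$. Since $R_r+\nu R=EF_r$,

$$
I'+\nu I=e^{-at}+\int_0^tEF_r\,ds-e^{-\nu t}.
$$

The first two terms on the right equal the value of $u$ for $H\equiv1$ and $(u_0,v_0)=(1,0)$. By (A3), this value is $(b+ae^{-\nu t})/\nu$. Solving for $I$ gives $I=b\nu^{-2}e^{-y}(e^y-1-y)$. It remains to note that $W\ge(u_0-v_0)R$. ∎

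### A single change of sign

For a positive $C^1$ function $H$ on $(0,\infty)$, put $\sigma=\theta H'/H$. Call $H$ *admissible* if $\sigma$ is nonincreasing, $\sigma(0+)>-1$ (the value $+\infty$ is allowed), and $\sigma$ is negative somewhere.

**Lemma 2.** *If $H$ is admissible, then $D_0$ has exactly one zero $t_\delta$ on $(0,\infty)$, and $D$ has exactly one zero $t_*$. Each function is positive before its zero and negative after it. Moreover, $t_\delta\le t_*\le t_\delta+\tau$.*

*Proof.* **Small times.** For some $c\in[0,1)$ we have $\sigma\ge-c$ near zero. For small $t$ it follows that $H(\theta)\le(\alpha_e/\alpha_p)^cH(\alpha_et)$ on $[\alpha_pt,\alpha_et]$. The mass of $\mathcal V$ is $v_0+O(t)$, so

$$
D_0(t)/H(\alpha_et)\ge u_0-(\alpha_e/\alpha_p)^cv_0-O(t).
$$

By Eq. (3), this is positive for small $t$. Also $D_0=O(t^{-c})$, so $D_0$ is integrable at zero.

**Large times.** Suppose that $\sigma\le-\sigma_1<0$ for $\theta\ge\alpha_pt$. With a suitable fixed $\sigma_1$, this holds for all large $t$. Then $-H'(\theta)\ge\sigma_1H(\alpha_et)/(\alpha_et)$ on $[\alpha_pt,\alpha_et]$. Equations (A5) and (A6) give

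$$
D_0(t)\le(u_0-v_0)e^{-y}H(\alpha_et)\left[1-\frac{\sigma_1b\Delta}{\alpha_e\nu}\,\frac{e^y-1-y}y\right].\tag{A8}
$$

Hence $D_0<0$ for large $t$.

**The derivative at a zero.** Let $D_0(t)=0$. We show that $D_0'(t)<0$. By (A3) and (A5),

$$
D_0'(t)=\int H'\,(\alpha_ed\mathcal U-\alpha_pd\mathcal V),\qquad\int_0^tWH'ds<0.\tag{A9}
$$

Thus $H'$ is negative somewhere in the range of integration. Let $s_0\in[0,t)$ be the infimum of the values of $s$ at which $H'<0$. Since $\sigma$ is nonincreasing, $H'\ge0$ for $s<s_0$ and $H'<0$ for $s>s_0$. All kernels below are evaluated on $s+r=t$.

*Case 1: $s_0>0$ and $\rho(s_0)\ge\alpha_p/\alpha_e$.* Put $J=\alpha_eU-\alpha_pV$ and $c_0=J(s_0)/W(s_0)\ge0$. In the product

$$
\frac JW=\frac UW\Big(\alpha_e-\frac{\alpha_p}\rho\Big),
$$

both factors increase with $s$, and the first is positive. Hence $J\le c_0W$ for $s<s_0$ and $J\ge c_0W$ for $s>s_0$. It follows that

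$$
\int JH'ds\le c_0\int WH'ds\le0.
$$

In (A9), the atom at $s=0$ contributes a nonpositive term, and the atom at $s=t$ a negative term. Therefore $D_0'(t)<0$.

*Case 2: $s_0=0$, or $\rho(s_0)<\alpha_p/\alpha_e$.* By Lemma 1(i), there is a point $s_1\in[0,t]$ such that $\mathcal K\le0$ to its left and $\mathcal K\ge0$ to its right. Since $\int H\,d\mathcal K=0$,

$$
\int\theta H'd\mathcal K=\int\big[\sigma-\sigma(\theta(s_1))\big]H\,d\mathcal K\le0.
$$

Consequently, for every $\gamma\ge0$,

$$
D_0'(t)\le\int H'\big[(\alpha_e-\gamma\theta)\,d\mathcal U-(\alpha_p-\gamma\theta)\,d\mathcal V\big].\tag{A10}
$$

If $s_0=0$, take $\gamma=1/t$. Both atoms vanish and the density in brackets is positive. As $H'<0$, the right side is negative.

If $s_0>0$, write the density as

$$
(\alpha_e-\gamma\theta)\,V\,(\rho-\chi),\qquad\chi=\frac{\alpha_p-\gamma\theta}{\alpha_e-\gamma\theta}.\tag{A11}
$$

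As $\gamma$ goes from $0$ to $1/t$, the value $\chi(s_0)$ goes from $\alpha_p/\alpha_e$ to a negative number. Choose $\gamma\in(0,1/t)$ with $\chi(s_0)=\rho(s_0)$.

Since $\chi$ decreases with $s$ and $\rho$ increases, the density has the sign of $s-s_0$. The atom at $s=0$ is nonpositive and the atom at $s=t$ is positive. The right side of (A10) is again negative.

Every zero of $D_0$ is therefore a strict downward crossing, and so there is exactly one.

**Finite pulses.** By (A4), $D$ is continuous for $t>0$. It is positive for $t\le t_\delta$ and negative for $t\ge t_\delta+\tau$. Between these times,

$$
\frac{D(t)}{g(t-t_\delta)}=\int_0^\infty\frac{g(t-t')}{g(t-t_\delta)}D_0(t')\,dt'.
$$

By log-concavity, the ratio under the integral is nonincreasing in $t$ for $t'<t_\delta$, where $D_0>0$. It is nondecreasing for $t'>t_\delta$, where $D_0<0$. Moreover, when $t$ increases from $t_1$ to $t_2$, the interval $t_1<t'<t_2$ adds a strictly negative contribution. The left side thus strictly decreases and has exactly one zero. ∎

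### Proof of Theorem 1

The series (A1) is a Jacobi theta function. We apply the classical product formulas [7] to this series and to its image form $(\pi\theta)^{-1/2}\sum_{n\in\mathbb Z}(-1)^ne^{-(x-2nl)^2/4\theta}$. With $w_n=e^{-2n\pi^2\theta/l^2}$, they give

$$
H=\frac2le^{-\lambda_0\theta}\cos\frac{\pi x}{2l}\prod_{n\ge1}(1-w_n)\Big(1+2w_n\cos\frac{\pi x}l+w_n^2\Big),\tag{A12}
$$

$$
H=\frac{e^{-x^2/4\theta}}{\sqrt{\pi\theta}}\prod_j\big(1-e^{-c_j/\theta}\big).\tag{A13}
$$

Here $c_j$ runs through the numbers $2nl^2$ and $(2n-1)l^2\pm lx$, with $n\ge1$.

Let $\psi(z)=z/(e^z-1)$, with $\psi(0)=1$. From (A13),

$$
\sigma=-\frac12+\frac{x^2}{4\theta}-\sum_j\psi(c_j/\theta).\tag{A14}
$$

With our convention, this also holds at $x=l$.

Since $\psi$ decreases, $\sigma$ strictly decreases with $\theta$. Its limit at zero is $-1/2$ for $x=0$ and $+\infty$ for $x>0$. It is negative for large $\theta$. Thus $H$ is admissible, and Lemma 2 applies. ∎

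### Proof of Theorem 2

**Lemma 3.** *For a rectangular pulse, $D(t)=\int G(\theta)H(\theta)\,d\theta$, where $G$ does not depend on $H$ and is nonzero on some interval. If $t\le\tau$, then $G\ge0$. If $t>\tau$, there is $\theta_*>0$ such that $G\le0$ for $\theta<\theta_*$ and $G\ge0$ for $\theta>\theta_*$.*

*Proof.* Take $g=1$ on $(0,\tau)$. Put $k^2=k_e^2+k_p^2$, $\beta=b\alpha_e/\alpha_p$, and

$$
Z=\int_0^se^{-\beta\xi}F(s-\xi,r)\,d\xi,\qquad M=E\,[A_pF+(A_e-A_p)\beta Z].
$$

By Eq. (3), $M>0$ for $s,r>0$. Integration by parts gives $Z_s=F-\beta Z$ and $\beta Z_r=F_r-abZ$.

Regard $M$ as a function of $(\theta,t)$ in the sector $\alpha_pt<\theta<\alpha_et$. There $\Delta\,\partial_t=\alpha_e\partial_r-\alpha_p\partial_s$ and $\Delta\,\partial_\theta=\partial_s-\partial_r$. The two identities for $Z$ yield

$$
\Delta\,M_t=U-V,\qquad\Delta\,(M_\theta+k^2M)=V\Big(\frac1{\alpha_p}-\frac\rho{\alpha_e}\Big).\tag{A15}
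$$

Extend $M$ by $0$ for $\theta<\alpha_pt$, and by $-(A_e-A_p)e^{-k^2\theta}$ for $\theta>\alpha_et$. At fixed $\theta$, it then jumps by $A_ee^{-a\theta/\alpha_e}$ at $t=\theta/\alpha_e$, and by $-A_pe^{-b\theta/\alpha_p}$ at $t=\theta/\alpha_p$. These jumps reproduce the contributions of the two atoms of $\mathcal K$ to (A4). Hence

$$
G(\theta)=M(\theta,t)-M(\theta,t_1),\qquad t_1=\max(0,t-\tau).\tag{A16}
$$

If $\theta>\alpha_et_1$, then $G\ge0$. If in addition $\alpha_pt<\theta<\alpha_et$, then $G>0$. This settles the case $t\le\tau$.

Now let $t>\tau$. If $\theta<\min(\alpha_pt,\alpha_et_1)$, then $G=-M(\theta,t_1)\le0$. It remains to treat the interval $\alpha_pt<\theta<\alpha_et_1$, when it is nonempty. It suffices to show that $G'>0$ at every zero of $G$ in this interval.

By (A15) and (A7),

$$
\Delta\Big(\frac{M_\theta}M+k^2\Big)=\frac{b(u_0+v_0\tilde f)}{A_p+(A_e-A_p)\beta Z/F}\cdot\Big(\frac1{\alpha_p}-\frac\rho{\alpha_e}\Big).\tag{A17}
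$$

By (A2), the ratio $F(s-\xi,r)/F(s,r)$ increases with $s$ and decreases with $r$. The same is therefore true of $Z/F$. When time increases at fixed $\theta$, $s$ decreases and $r$ increases. Thus the first factor in (A17) is positive and nondecreasing in time, and the second is strictly increasing.

At a zero of $G$ we have $M(\theta,t)=M(\theta,t_1)>0$. By Rolle's theorem and (A15), $\rho=1$ at an intermediate time. Hence $\rho<1$ at time $t$, and the second factor in (A17) is positive there. The product is therefore strictly larger at $t$ than at $t_1$. Since the two values of $M$ coincide, $G'>0$. ∎

Lemma 3 shows that $D>0$ during a rectangular pulse, so $t_*>\tau$. For $t>\tau$, the difference $D$ is the integral of $H$ against a signed measure $\mathcal G$ that is nonpositive below some $\theta_*$ and nonnegative above it. For an instantaneous pulse the same holds by Lemma 1(i).

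Let $H_1$ and $H_2$ be admissible, with $H_2/H_1$ strictly increasing. Take $t$ to be the inversion time of $H_1$, and put $c=H_2(\theta_*)/H_1(\theta_*)$. Then

$$
\int H_2\,d\mathcal G=\int(H_2/H_1-c)\,H_1\,d\mathcal G>0.\tag{A18}
$$

Hence $H_2$ has a strictly later inversion time.

For $x_1<x_2$, Eq. (A12) expresses $H(x_2,\theta)/H(x_1,\theta)$ as a positive constant times

$$
\prod_{n\ge1}\frac{w_n+w_n^{-1}+2\cos(\pi x_2/l)}{w_n+w_n^{-1}+2\cos(\pi x_1/l)}.
$$

Each factor strictly increases with $\theta$, so $t_*(x_1)<t_*(x_2)$.

At fixed $x$, every $c_j$ increases with $l$. By (A14), $\sigma$ increases too. The ratio of the responses of a longer and a shorter slab therefore strictly increases with $\theta$, and (A18) applies again.

Finally, $D/(l-x)$ is continuous in $x$ at each fixed $t>0$. Together with the strict signs in Theorem 1, this gives the continuity of $t_*$. ∎

### Proof of Theorem 3

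**(a)** By Lemma 2, it suffices to treat the instantaneous pulse. At $x=0$ we have $\sigma<-1/2$ everywhere. At $t=y_0/\nu$ we can therefore use (A8) with some $\sigma_1>1/2$. This gives $D_0<0$ and proves Eq. (4).

*Lower bound.* The function $\psi$ is decreasing and convex, and $\int_0^\infty\psi=\pi^2/6$. Comparison with this integral shows that, for $h>0$, each of the sums $\sum_{n\ge1}\psi(2nh)$ and $\sum_{n\ge1}\psi((2n-1)h)$ is at most $\pi^2/(12h)$. With $h=l^2/\theta$, Eq. (A14) gives $\sigma\ge-\frac12-\lambda_0\theta$ at $x=0$. Consequently,

$$
H(\theta)\le(t/s)^{1/2}e^{\lambda_0t\Delta}H(\alpha_et).\tag{A19}
$$

Let $Q_p=0$. Since $EF\le1$,

$$
v\le2u_0bt\,e^{\lambda_0t\Delta}H(\alpha_et),\qquad u>u_0e^{-at}H(\alpha_et).
$$

At the crossing, $\zeta=\Gamma t_\delta$ therefore satisfies $\zeta e^\zeta>e^L/2$. Either $\zeta>L$, or $e^\zeta>e^L/(2L)$. In both cases $\zeta>L-\ln L-1$.

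*Upper bound.* Solving Eq. (1) for each harmonic gives $D_0(0,t)=(2/l)\sum_ne^{-\alpha_p\lambda_nt}d_n(t)$, where

$$
d_n=\frac{u_0(\mu_2e^{-\mu_2t}-\mu_1e^{-\mu_1t})-v_0\big[(\nu-\mu_1)e^{-\mu_2t}+(\mu_2-\nu)e^{-\mu_1t}\big]}{\mu_2-\mu_1}.\tag{A20}
$$

Here $\mu_{1,2}$ are the roots of $\mu^2-(\nu+\lambda_n\Delta)\mu+b\lambda_n\Delta=0$. They satisfy $0<\mu_1<b<\nu<\mu_2$. Both increase with $n$, because the equation can be written as $\lambda_n\Delta=\mu-a-ab/(\mu-b)$.

The term with $v_0$ in (A20) is nonpositive. The term with $u_0$ is negative after the time

$$
\frac{\ln(\mu_2/\mu_1)}{\mu_2-\mu_1}=\int_0^\infty\frac{d\xi}{(\xi+\mu_1)(\xi+\mu_2)},
$$

which decreases with $n$. Thus $t_\delta$ is smaller than the value of this time for $n=0$.

Suppose first that $\lambda_0\Delta\ge\Gamma/L$. For $n=0$ we then have $\mu_2<\Gamma$, $\mu_1>b/L$ and $\mu_2-\mu_1>\Gamma-2b$. Since $L\ge5$,

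$$
\Gamma t_\delta<\frac{L+\ln L}{1-2e^{-L}}<L+\ln L+1.
$$

Suppose instead that $\lambda_0\Delta<\Gamma/L$, so that $\Gamma/\nu<L/(L-1)$. Put $y_1=L+\ln L+2$. For $L\ge5$ we have $y_1\le1.73L$, and hence

$$
\frac{e^{y_1}-1-y_1}{y_1}\ge\frac{e^2}{1.73}e^L-2>4e^L\ge\frac{2\alpha_e\nu}{b\Delta}.
$$

Therefore $y_0<y_1$, and Eq. (4) gives $\Gamma t_\delta<y_1L/(L-1)<L+\ln L+5$.

**(b)** With $z=absr$, the solution reads

$$
\frac v{bu_0}=\int_0^tE\,\Phi(z)H\,ds,\qquad\frac u{bu_0}=\frac{e^{-at}}bH(\alpha_et)+\int_0^tas\,E\,\Phi'(z)H\,ds.
$$

The assumptions imply $t\to\infty$. By (A13), $H(\theta)\le C\theta^{-1/2}\le C(\alpha_es)^{-1/2}$ for each fixed $x$. Once $bt\le1/2$, both $E\Phi$ and $E\Phi'$ are at most $e^{-as/2}$. Dominated convergence gives

$$
\frac uv\to\frac{\int_0^\infty as\,e^{-as}H(\alpha_es)\,ds}{\int_0^\infty e^{-as}H(\alpha_es)\,ds}=-\frac{k_e}2\frac{\partial}{\partial k_e}\ln\int_0^\infty e^{-k_e^2\theta}H\,d\theta.
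$$

For $x<l$, the last integral equals $\sinh k_e(l-x)/(k_e\cosh k_el)$. At $x=l$, with our convention, it equals $1/\cosh k_el$. Differentiation yields Eq. (6).

**(c)** Since $\tau/l^2\to0$, it again suffices to treat the instantaneous pulse. Up to a positive constant factor, $H(\eta l,\theta)=h(\theta/l^2)$, where $h$ is the response of the unit slab at depth $\eta$. By (A14), $h'$ is positive before a unique point $m(\eta)$ and negative after it.

Fix $\xi>0$ and set $t=\xi l^2$. By (A5), $D_0$ has the sign of

$$
(u_0-v_0)l^2e^{-\nu t}h(\alpha_e\xi)+\Delta\int_0^tW\,h'(\xi\theta/t)\,ds.
$$

The first term tends to zero as $l\to\infty$. By (A6), the total mass of $W$ stays bounded away from zero, while its mass outside any fixed neighbourhood of $s/t=b/\nu$ tends to zero.

At $s/t=b/\nu$ one has $\theta/t=(b\alpha_e+a\alpha_p)/\nu=\bar\alpha$. For large $l$, therefore, $D_0>0$ if $\bar\alpha\xi<m(\eta)$, and $D_0<0$ if $\bar\alpha\xi>m(\eta)$. Theorem 1 now gives Eq. (7). ∎

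### Proof of Theorem 4

Let $H(\theta)$ be the value at the origin of the solution of $\partial_\theta H=\nabla^2H$ in $\Omega$, with initial data $\varphi$ and zero boundary values. By symmetry, this solution has no flux through the plane $x=0$. The representation (A3) therefore applies, and it remains to show that $H$ is admissible.

We use the Gaussian (B) inequality [8], in the functional form stated after Theorem 1 of Ref. [9]. It says that if $\Psi\ge0$ is even and log-concave on $\mathbb R^N$, then

$$
\xi\mapsto\int\Psi(e^\xi\mathbf y)\,e^{-|\mathbf y|^2/2}d\mathbf y
$$

is log-concave on $\mathbb R$. We apply it to discretized Brownian paths, as was done for Dirichlet eigenvalues in Ref. [10].

Let $\mathbf B$ be Brownian motion with generator $\nabla^2$, started at the origin. Then

$$
H(\theta)=\mathbb E\big[\varphi(\sqrt\theta\,\mathbf B_1);\ \sqrt\theta\,\mathbf B_\zeta\in\Omega\text{ for all }0\le\zeta\le1\big].
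$$

Impose the constraint only at the times $\zeta=j/2^n$. The integrand is then an even log-concave function of finitely many independent Gaussian increments, dilated by $\sqrt\theta$. Its expectation is log-concave in $\ln\theta$.

These expectations converge to $H$ as $n\to\infty$. Indeed, a Brownian path that touches the boundary of a convex set almost surely crosses a supporting plane immediately afterwards. Hence $H$, which is smooth and positive, is log-concave in $\ln\theta$. Equivalently, $\sigma$ is nonincreasing.

Since $H(0+)=\varphi(0)$ is finite and positive, $\sigma(0+)=0$. Since $H\le(4\pi\theta)^{-3/2}\int\varphi$, the function $\sigma$ is negative somewhere. Lemma 2 completes the proof. ∎

## References

1. Yu. Gurevich, G. N. Logvinov, A. F. Carballo-Sanchez, Yu. V. Drogobitskiy, and J. L. Salazar, arXiv:cond-mat/0202540 (2002).
2. A. F. Carballo-Sanchez, G. Gonzalez de la Cruz, Yu. G. Gurevich, and G. N. Logvinov, Phys. Rev. B **59**, 10630 (1999).
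3. H. Katow and K. L. Ishikawa, arXiv:2109.04334 (2021).
4. E. C. Aifantis and J. M. Hill, Q. J. Mech. Appl. Math. **33**, 1 (1980); J. M. Hill and E. C. Aifantis, *ibid.* **33**, 23 (1980).
5. B. D. Aggarwala and C. Nasim, Int. J. Math. Math. Sci. **10**, 163 (1987).
6. S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
7. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927, Chap. 21.
8. D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, J. Funct. Anal. **214**, 410 (2004).
9. D. Cordero-Erausquin and L. Rotem, arXiv:2111.05110 (2021).
10. D. Faifman and I. Polterovich, arXiv:2607.21539 (2026).
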